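# Relaxation of a condensed bosonic gas without the ergodic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walser, Cooper, and Holland [Phys. Rev. A **63**, 013607 (2001)] found a stationary Bose-Einstein solution of their kinetic equations by assuming an ergodic noncondensate, vanishing anomalous fluctuations, and exact energy conservation in collisions. We keep the last assumption, use finitely many trap levels, and remove the other two. For any trap and repulsive interaction, we prove an H-theorem and the decay of the anomalous fluctuations. For contact interactions in an isotropic harmonic trap, we prove convergence to a Bose-Einstein distribution from states without any symmetry and arbitrarily far from equilibrium. If the fluctuations are kept orthogonal to the condensate, a coherent mean field survives exactly above a critical particle number. Otherwise it decays. The convergence is exponential except at the critical number.

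## I. INTRODUCTION

Bose-Einstein condensation was predicted as a property of thermal equilibrium. The trapped gases in which it has been observed since 1995 [1] are nearly isolated, and must reach equilibrium through their own collisions. Several kinetic theories describe this process [2,3]. That of Walser *et al.* [3,4] evolves the mean field together with the full matrices of normal and anomalous fluctuations.

Reference [4] established two properties of these equations. The collisionless evolution conserves the quasi-particle occupation numbers. With collisions, a Bose-Einstein distribution coexisting with a coherent condensate is stationary, provided the normal fluctuations depend only on energy and the anomalous ones vanish. Whether this state is unique, and whether solutions approach it, was left open.

Later work brought the collision terms to Boltzmann form in a quasi-particle basis [5] and examined memory effects [6]. The collisionless theory has been made rigorous [7], and collisional corrections have been derived for a homogeneous gas [8]. The convergence theorems known to us concern scalar distributions. They cover a gas in a heat bath [9], isotropic solutions of the homogeneous Boltzmann-Nordheim equation [10], and positive occupation numbers on a finite momentum lattice with a fixed condensate density [11]. For spin-matrix Boltzmann equations on Hubbard chains, Fürst, Mendl, and Spohn proved an H-theorem, classified the stationary states, and observed convergence numerically [12]. None of these convergence results includes coherences between trap levels or anomalous averages.

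In this article, we prove convergence with all of these variables present. Section II casts the kinetic equations in tensor form. Section III determines the states compatible with contact collisions in an isotropic trap. Section IV recalls what we need of the reversible evolution. Section V contains the H-theorem, the decay of the anomalous fluctuations, and the main result, Theorem 3.

## II. KINETIC MASTER EQUATIONS

### A. Master variables

We set $\hbar=1$. The single-particle space $\mathcal H$ is spanned by $n$ trap eigenstates with energies $\varepsilon_1$. The variables are

$$\alpha_1=\langle\hat a_1\rangle,\qquad f_{12}=\langle\hat a_2^\dagger\hat a_1\rangle-\alpha_2^*\alpha_1,\qquad m_{12}=\langle\hat a_1\hat a_2\rangle-\alpha_1\alpha_2 .$$

The mean field lies in the range of a projector $P$, and the fluctuations in the range of a projector $Q$. We treat two schemes.

- **Scheme I:** $P=Q=1$, as in the equations of Ref. [4].
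- **Scheme II:** $P$ projects onto the trap ground state $e_0$, and $Q=1-P$. This implements the orthogonality constraints of Ref. [5].

With the block Pauli matrices $\sigma_1,\sigma_3$, we define

$$\chi=\begin{pmatrix}\alpha\\ \alpha^*\end{pmatrix},\qquad G^>=\begin{pmatrix}f&m\\ m^*&Q+f^*\end{pmatrix},\qquad G^<=G^>+\sigma_3Q. \tag{1}$$

Here $P$ and $Q$ act on both blocks. Writing $\check Y=\sigma_1Y^\top\sigma_1$, we have $\check G^>=G^<$. A state is *admissible* if $G^>\ge0$. Strict positivity and inverses of $G^>$ and $f$ always refer to the range of $Q$.

### B. Dynamical evolution

The interaction is $\phi^{1234}\hat a_1^\dagger\hat a_2^\dagger\hat a_3\hat a_4$, with $\phi$ symmetric in each index pair. Every collision term of Ref. [4] contains one vertex $\phi$ and one vertex $\phi_\eta=\phi/(\eta-i\Delta)$, where $\Delta$ is the energy mismatch and $\eta>0$ is a linewidth.

We use the trap energies in $\Delta$, pass to the interaction picture, and keep the resonant terms. This replaces $\phi$ by $v$ and $\phi_\eta$ by $v/\eta$, where

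$$v^{1234}=\phi^{1234}\,\delta_{\varepsilon_1+\varepsilon_2,\,\varepsilon_3+\varepsilon_4}. \tag{2}$$

Section V E restores the complete vertices. We regard $v$ as a Hermitian operator on $\mathcal H\otimes\mathcal H$ and call it *repulsive* if

$$\langle a\otimes b|v|a\otimes b\rangle>0\qquad\text{for all } a,b\neq0. \tag{3}$$

### C. Equations for the mean field and the fluctuations

For $x=(u,w)\in\mathbb C^{2n}$, define totally symmetric row tensors $T_4$ and $T_3$ by

$$V(x)=v^{1234}w_1w_2u_3u_4=\tfrac1{4!}T_4\,x^{\otimes4},\qquad T_3=T_4(\chi\otimes\cdot\,). \tag{4}$$

The kinetic equations are

$$\begin{aligned}\dot\chi&=P\big[-i\Pi+\sigma_3(R^>-R^<)\big]\chi,\\ \dot G^>&=Q\big[-i\Sigma G^>+\sigma_3(Z^>G^<-Z^<G^>)\big]+\text{h.c.}\end{aligned} \tag{5}$$

The Hartree-Fock-Bogoliubov (HFB) operators $X=\Pi,\Sigma$ have block rows $(X_N,X_A)$ and $(-X_A^*,-X_N^*)$, with

$$\begin{aligned}\Pi_N&=2\,\mathrm{Tr}_2\big[v\,(1\otimes(\alpha\alpha^\dagger+2f))\big],&\Pi_A&=2vm,\\ \Sigma_N&=4\,\mathrm{Tr}_2\big[v\,(1\otimes(\alpha\alpha^\dagger+f))\big],&\Sigma_A&=2v(\alpha\otimes\alpha+m).\end{aligned} \tag{6}$$

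The collision matrices are defined by requiring, for every matrix $Y$,

$$\begin{aligned}\mathrm{Tr}(YR^\gtrless)&=\tfrac1{6\eta}\,T_4\big[\check Y\otimes(G^\gtrless)^{\otimes3}\big]T_4^\dagger,\\ \mathrm{Tr}\big[Y(Z^\gtrless-R^\gtrless)\big]&=\tfrac1{2\eta}\,T_3\big[\check Y\otimes(G^\gtrless)^{\otimes2}\big]T_3^\dagger .\end{aligned} \tag{7}$$

The Appendix checks that these are the collision operators of Ref. [4]. Hermiticity of $v$ gives $\check Z^>=Z^<$, so Eq. (5) preserves the block structure (1). For admissible states, Eq. (7) shows that $Z^\gtrless\ge0$.

### D. Conservation laws

We introduce the collision currents

$$J_d=\big[(G^<)^{\otimes d}-(G^>)^{\otimes d}\big]T_d^\dagger,\qquad d=3,4. \tag{8}$$

Let $K=K^\dagger=\check K$ commute with $Q$. Put $\mathsf K=\sigma_3K$, and let $\mathsf K^{(d)}$ be the sum of $\mathsf K$ acting on each of $d$ tensor factors. In Eq. (7), insert $Y=G^\lessgtr K\sigma_3$, for which $\check Y=-\mathsf KG^\gtrless$. Symmetrizing over the factors gives

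$$\tfrac12\mathrm{Tr}(K\dot G^>)_{\rm coll}=\frac1\eta\,\mathrm{Re}\sum_{d=3,4}\frac1{d!}\,T_d\,\mathsf K^{(d)}J_d . \tag{9}$$

Now let $A$ be a Hermitian single-particle operator commuting with $P$ and $Q$, such that $A\otimes1+1\otimes A$ commutes with $v$. For $K_A=\mathrm{diag}(A,A^*)$, this means $T_4\mathsf K_A^{(4)}=0$. We claim that

$$\langle A\rangle=\alpha^\dagger A\alpha+\mathrm{Tr}(Af)=\text{const.} \tag{10}$$

The choice $Y=\chi\chi^\dagger K_A\sigma_3$ in Eq. (7) shows that collisions change $\alpha^\dagger A\alpha$ at the rate $\mathrm{Re}\,T_4(\mathsf K_A\chi\otimes J_3)/6\eta$. Adding Eq. (9) yields

$$\frac1{24\eta}\,\mathrm{Re}\,T_4\mathsf K_A^{(4)}(J_4+4\chi\otimes J_3)=0 .$$

The operators (6) are the derivatives of the Wick expectation value of the interaction. They change $\langle A\rangle$ at a rate equal to the derivative of that expectation value along $e^{i\vartheta A}$, which also vanishes. In particular, the particle number $N=\langle1\rangle$ and the trap energy are conserved.

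## III. AN ISOTROPIC HARMONIC TRAP

### A. Oscillator shells

We represent an oscillator state by the polynomial $p(z)$, $z\in\mathbb C^3$, in the raising operators that creates it from $e_0$. Dot products are bilinear, and a vector $w\ne0$ with $w\cdot w=0$ is called *null*.

The shell $\mathcal H_k$, with excitation energy $k\omega$, consists of the homogeneous polynomials of degree $k$. It contains each angular momentum $l=k,k-2,\dots$ once. Let $h=k$ on $\mathcal H_k$. We retain the shells $k\le M$, with $M\ge2$, and write $\mathcal H'=\bigoplus_{k=1}^M\mathcal H_k$. Besides $N$, the quantities $E=\langle h\rangle$ and $\mathbf L=\langle\hat{\mathbf L}\rangle$ are conserved.

A pair state is a symmetric polynomial in $(z_1,z_2)$. We call its total degree $s$ the pair energy.

### B. Two-particle matrix element

Consider the potential $V_0\delta(\mathbf x_1-\mathbf x_2)$ with $V_0>0$. Its resonant part is its average over the free motion. Hence the expression (3) is proportional to the time average of $\int|a_t|^2|b_t|^2d^3x$, which is positive.

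The potential leaves the center of mass untouched and acts only on relative s waves [13]. The s wave with $j$ nodes has a density at the origin proportional to $\binom{j+1/2}{j}$. In units of the ground-state matrix element, the untruncated resonant interaction is therefore

$$\bar v=\sum_{j\ge0}\binom{j+1/2}{j}\pi_j=\pi_0+\tfrac32\pi_1+\tfrac{15}8\pi_2+\cdots . \tag{11}$$

The projector $\pi_j$ keeps the part of degree $2j$ in $z_1-z_2$ and averages it over rotations of $z_1-z_2$. The eigenspace of $\bar v$ for the eigenvalue 1 consists exactly of the polynomials in $z_1+z_2$.

Let $v'$ be the compression of $v$ to $\mathcal H'\otimes\mathcal H'$. For $s\le M+1$, it acts as $\bar v$, followed by deletion of all terms that depend on only one variable. We need its two lowest sectors.

For $s=2$, Eq. (11) gives the eigenvalue $1/2$ on $l=2$ and the eigenvalue $5/4$ on $z_1\cdot z_2$.

For $s=3$, we identify a pair state with its component in $\mathcal H_1\otimes\mathcal H_2$. For symmetric $C$ and $y=w\,\mathrm{Tr}\,C-2Cw$, Eq. (11) gives

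$$\begin{aligned}v'\big[(w\cdot z_1)(z_2\cdot Cz_2)\big]={}&\tfrac14\big[(w\cdot z_1)(z_2\cdot Cz_2)+2(w\cdot z_2)(z_1\cdot Cz_2)\big]\\&+\tfrac18\big[(y\cdot z_1)z_2^2-2(y\cdot z_2)(z_1\cdot z_2)\big].\end{aligned} \tag{12}$$

The eigenvalue is $3/4$ on $l=3$ and $0$ on $l=2$. On the $l=1$ states $X=(w\cdot z_1)z_2^2$ and $Y=(w\cdot z_2)(z_1\cdot z_2)$,

$$v'X=\tfrac38X+\tfrac14Y,\qquad v'Y=-\tfrac18X+\tfrac54Y, \tag{13}$$

with eigenvalues $(13\pm\sqrt{41})/16$. Thus the spectra for $s=2$ and $s=3$ are disjoint.

Collisions with a ground-state atom are described by the map $B$, where $Bp$ is $\bar v(e_0\otimes p)$ with the one-variable terms deleted.

**Lemma 1.** *$B$ is injective on every shell $k\ge2$.*

*Proof.* The kernel is rotation invariant, so suppose $Bp=0$ for some $p\ne0$ of definite $l$. By Schur's lemma, $p(z_1)+p(z_2)$ is then an eigenvector of $\bar v$. Its $\pi_0$ component $2p((z_1+z_2)/2)$ is nonzero, so the eigenvalue is 1 and the eigenvector equals this component. Setting $z_2=0$ gives $1=2^{1-k}$, a contradiction. ∎

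Let $\mathcal R_s$ be the range of $v'$ at pair energy $s\le M+1$. Since $\bar v\ge0$, it is obtained from the range of $\bar v$ by deleting the one-variable terms. In particular, it contains

$$\Xi_s(w)=[w\cdot(z_1+z_2)]^s-(w\cdot z_1)^s-(w\cdot z_2)^s .$$

The next proof adapts the classical argument with orthogonal velocities for Boltzmann's collision invariants.

**Lemma 2.** *Let $u\in\mathcal H_k$.*

*(a) If $k\ge2$ and $u\otimes u\in\mathcal R_{2k}$, then $u$ is rotation invariant.*

*(b) If $k\ge3$, $0\ne\ell\in\mathcal H_1$, and $\ell\otimes u+u\otimes\ell\in\mathcal R_{k+1}$, then $u=0$.*

*Proof.* The range of $\bar v$ consists of polynomials in $z_1+z_2$ and $(z_1-z_2)^2$. For real $a\perp b$, we have $(a-b)^2=(a+b)^2$. So each $\Psi\in\mathcal R_s$ obeys $\Psi(a,b)=g(a+b)-g(a)-g(b)$ on orthogonal pairs, for some function $g$. For mutually orthogonal $a,b,c$, it follows that

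$$\Psi(a,b)+\Psi(a+b,c)=\Psi(b,c)+\Psi(a,b+c). \tag{14}$$

We compare the terms linear in the length of $c$. Orthogonal triples are parametrized analytically by the connected set $SO(3)\times\mathbb R^3$, so a product vanishes identically only if one factor does.

In case (a), we obtain $u(a)\,c\cdot\nabla u(b)=0$. Hence all tangential derivatives of $u$ vanish.

In case (b), we obtain

$$\ell(c)D(a,b)=\ell(a)\,c\cdot\nabla u(b),\qquad D(a,b)=u(a+b)-u(a)-u(b).$$

Thus $D$ has degree 1 in the length of $a$ and degree $k-1$ in that of $b$. Since $D$ is symmetric and $k\ge3$, we have $D=0$. Then $u$ is rotation invariant, $u=\lambda(z^2)^{k/2}$, and $D=0$ forces $\lambda=0$. ∎

### C. Operators that commute with the interaction

Let $\rho_1\ge0$ be a nonzero matrix on $\mathcal H_1$ with $\rho_1\rho_1^\top\propto1$. There are two possibilities.

- If the constant is nonzero, $\ln\rho_1$ is a scalar plus a Hermitian antisymmetric matrix. Hence $\rho_1=e^{-\beta+\mathbf b\cdot\hat{\mathbf L}}$.
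- If it is zero, the range of $\rho_1$ is totally null and hence is one null line. Then $\rho_1$ is a limit of matrices of the first kind.

Define $\mathrm{Sym}^k\rho_1$ by $(w\cdot z)^k\mapsto(\rho_1w\cdot z)^k$. The direct sum of these maps is $e^{-\beta h+\mathbf b\cdot\hat{\mathbf L}}$ or a limit of such operators. Its tensor square therefore commutes with $\bar v$. In the second case, it is supported on the circular states, where one component of $\hat{\mathbf L}$ equals $h$.

**Proposition 1.** *Let $\rho\ge0$ act on $\mathcal H'$ with $[v',\rho\otimes\rho]=0$. Then either $\rho$ vanishes on every shell with $2k\le M+1$, or*

$$\rho=\bigoplus_{k=1}^M\theta^{k-1}\,\mathrm{Sym}^k\rho_1,\qquad\theta\ge0, \tag{15}$$

*with $\rho_1$ as above and $0^0=1$.*

*Proof.* Let $\rho_{ij}$ be the block from $\mathcal H_j$ to $\mathcal H_i$, and put $\rho_k=\rho_{kk}$. Since $v'$ conserves pair energy, each block of $\rho\otimes\rho$ between two pair energies intertwines $v'$. Assume that the first alternative fails.

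*Step 1: the lowest occupied shell.* Let $k$ be minimal with $\rho_k\ne0$, so that $2k\le M+1$. By positivity, $\rho_{ij}=0$ if $i<k$ or $j<k$. The diagonal block at pair energy $2k$ is thus $\rho_k\otimes\rho_k$.

Suppose $k\ge2$. Applying this block to $\Xi_{2k}(w)$ and using Lemma 2(a), we find that $\rho_k(w\cdot z)^k$ is rotation invariant for every $w$. So the range of $\rho_k$ is spanned by the s wave $e$ of this shell, and $e\otimes e$ is an eigenvector of $v'$. But for a real wave function $e'\perp e$ in the same shell,

$$\langle e'\otimes e'|v'|e\otimes e\rangle\propto\int e'^2e^2\,d^3x>0 .$$

This contradiction shows that $\rho_1\ne0$.

*Step 2: shells 1 and 2.* At $s=2$, the operator $\rho_1\otimes\rho_1$ preserves the line spanned by $z_1\cdot z_2$. Hence $\rho_1\rho_1^\top\propto1$.

The block from $s=2$ to $s=3$ vanishes, because the two spectra are disjoint. Thus $\rho_1\ell\otimes\rho_{21}\ell=0$ for all $\ell$. Since $\rho_1\ell\ne0$ on a dense set, $\rho_{21}=0$.

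The diagonal block at $s=3$ is now $\rho_1\otimes\rho_2$. It preserves the $l=3$ eigenspace, whose elements are $z_1\cdot\nabla p(z_2)$ with $p$ a harmonic cubic. For null $w$, this space contains $(w\cdot z_1)(w\cdot z_2)^2$. The image of this state has $\nabla p$ parallel to $\rho_1w$. Whenever $\rho_1w\ne0$, it follows that

$$\rho_2(w\cdot z)^2=\theta(w)\,(\rho_1w\cdot z)^2 .$$

The states $(w\cdot z)^2$ with null $w$ span the d waves.

If $\rho_1$ is invertible, $\theta(w)$ is an eigenvalue of $(\mathrm{Sym}^2\rho_1)^{-1}\rho_2$. It varies continuously over the connected set of null vectors, so it is constant. If $\rho_1$ has rank one, the Hermitian operator $\rho_2$ maps the d waves into the range of $\mathrm{Sym}^2\rho_1$, which is a single d wave.

In both cases, $\rho_2-\theta\,\mathrm{Sym}^2\rho_1$ annihilates the d waves for some $\theta\ge0$. It is therefore a multiple of the projector onto $z^2$. Its tensor product with $\rho_1$ commutes with $v'$. If the multiple were nonzero, the range of this product would be an invariant space of states $X$, contrary to Eq. (13). So Eq. (15) holds on the first two shells.

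*Step 3: higher shells.* Let $\tilde\rho$ be the right side of Eq. (15), and put $\delta=\rho-\tilde\rho$. Suppose that $\delta_{ij}\ne0$ with $i+j$ minimal. By Hermiticity we may take $i\ge j$, and then $i\ge3$.

By minimality, the block of $\rho\otimes\rho-\tilde\rho\otimes\tilde\rho$ from pair energy $j+1$ to $i+1$ equals $\delta_{ij}\otimes\rho_1+\rho_1\otimes\delta_{ij}$. It maps $\Xi_{j+1}(w)$ into $\mathcal R_{i+1}$. Lemma 2(b) gives $\delta_{ij}(w\cdot z)^j=0$ whenever $\rho_1w\neq0$. These states span $\mathcal H_j$, so $\delta_{ij}=0$, a contradiction. ∎

**Proposition 2.** *Let $\rho\ge0$ act on $\mathcal H$ with $[v,\rho\otimes\rho]=0$. Then $\rho e_0=\lambda e_0$ for some $\lambda\ge0$.*

*Proof.* Suppose $u=\rho e_0\ne0$. By positivity, its constant term $u_0$ is positive. Since $v(e_0\otimes e_0)=e_0\otimes e_0$, we also have $v(u\otimes u)=u\otimes u$.

For $s\le M$, Eq. (11) implies that $u(z_1)u(z_2)$ agrees with $u_0\,u(z_1+z_2)$ in degree $s$. Induction gives the homogeneous parts $u_k=u_0(w\cdot z)^k/k!$ for some $w$. The component of $u\otimes u$ at $s=M+1$ is then a positive multiple of $\Xi_{M+1}(w)$. But

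$$v\,\Xi_{M+1}(w)=\Xi_{M+1}(w)-2B(w\cdot z)^{M+1}.$$

Lemma 1 forces $w=0$. ∎

## IV. REVERSIBLE EVOLUTION

### A. Structure of the generalized density matrix

Every admissible state has a quasi-particle decomposition [4,14],

$$G^>=U\,\mathrm{diag}(p,1+p)\,U^\dagger,\qquad G^<=U\,\mathrm{diag}(1+p,p)\,U^\dagger . \tag{16}$$

Here $U=\sigma_1U^*\sigma_1$, $U\sigma_3U^\dagger=\sigma_3$, and $p_j\ge0$. The eigenvalues of $G^>\sigma_3$ are $p_j$ and $-(1+p_j)$. The entropy

$$S=\sum_j\big[(1+p_j)\ln(1+p_j)-p_j\ln p_j\big]$$

is continuous on admissible states. For $G^>>0$, first-order perturbation theory for these eigenvalues gives

$$dS=\tfrac12\mathrm{Tr}(K\,dG^>),\qquad \sigma_3K=U\,\mathrm{diag}(\kappa,-\kappa)\,U^{-1},\qquad \kappa_j=\ln(1+1/p_j). \tag{17}$$

Conversely, every positive definite $K=\check K$ arises in this way, from $G^>=(e^{\sigma_3K}-1)^{-1}\sigma_3$.

### B. Collisionless motion

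Since $\sigma_3\Sigma$ is Hermitian, the first-order terms of Eq. (5) read

$$\frac d{dt}(G^>\sigma_3)=-i[Q\Sigma Q,\,G^>\sigma_3].$$

They leave every $p_j$ unchanged, as found in Refs. [4,7]. Only collisions can change $S$.

## V. THE IRREVERSIBLE EVOLUTION

### A. The H-theorem

This subsection and the next apply to any trap and to both schemes.

**Theorem 1.** *Every admissible initial state has a bounded, admissible solution for all $t\ge0$. Its entropy is nondecreasing, and $J_3,J_4\to0$.*

*Proof.* First let $G^>(0)>0$. With $W=Q[-i\Sigma+\sigma_3(Z^>-Z^<)]Q$, Eq. (5) becomes

$$\dot G^>=WG^>+G^>W^\dagger+2Q\sigma_3Z^>\sigma_3Q .$$

The last term is nonnegative as long as $G^>\ge0$. Variation of constants then shows that $G^>$ stays positive. Conservation of $N$ bounds $\alpha$ and $\mathrm{Tr}\,G^>$, so the solution is global.

Put $t_d=T_dU^{\otimes d}$. For a multi-index $I$, let $g_I^\gtrless$ be the product of the corresponding diagonal entries in Eq. (16). In this basis, $\mathsf K^{(d)}$ is diagonal with entries $\ln(g_I^</g_I^>)$. Equations (9) and (17) give

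$$\dot S=\frac1\eta\sum_{d=3,4}\frac1{d!}\sum_I|t_{d,I}|^2\,(g_I^<-g_I^>)\ln\frac{g_I^<}{g_I^>}\ \ge0 . \tag{18}$$

Now use $(x-y)\ln(x/y)\ge(x-y)^2/\max(x,y)$, together with $1+p_j\le\|G^>\|$ and $UU^\dagger\le G^>+G^<$. We obtain

$$S(t_2)-S(t_1)\ge c\int_{t_1}^{t_2}\big(\|J_3\|^2+\|J_4\|^2\big)\,dt, \tag{19}$$

where $c>0$ depends only on $n$, $\eta$, and an upper bound for $N$.

For a singular initial state, replace $f$ by $f+\epsilon Q$ and let $\epsilon\to0$. Continuous dependence on initial data carries admissibility and Eq. (19) to the limit.

Finally, $S$ is bounded, so the integral in Eq. (19) converges. The currents have bounded time derivatives, so they tend to zero. ∎

Equation (18) holds at each instant and uses no property of the spectrum. It remains valid if the resonant tensors $T_3,T_4$ are defined with instantaneous self-consistent energies.

We call the set of accumulation points of a solution its *limit set*. As for any bounded solution of an autonomous system, it is nonempty, compact, connected, and invariant.

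### B. Decay of the anomalous fluctuations

**Theorem 2.** *If $v$ is repulsive, every admissible solution has $m(t)\to0$. In scheme I, it also has $\alpha(t)\to0$.*

*Proof.* At each point of the limit set, $J_3=J_4=0$. Equivalently, for all $y=(y_1,y_2)$,

$$V(G^>y)=V(G^<y),\qquad \chi\cdot\nabla V(G^>y)=\chi\cdot\nabla V(G^<y). \tag{20}$$

On the range of $Q$, consider the matrix

$$H=\tfrac12(G^>+G^<+1)=\begin{pmatrix}1+f&m\\ m^*&1+f^*\end{pmatrix}>0 .$$

Since $\check H=H$, the upper right block of $H^{-1}$ is a symmetric matrix, which we call $-C$. For $y=H^{-1}(0,w)$, the upper component of $G^<y$ vanishes and $G^>y=(Cw,w)$. The first identity in Eq. (20) gives $V(Cw,w)=0$ for all $w$.

If $C\ne0$, Takagi's factorization [15] provides $e\ne0$ and $\lambda>0$ with $Ce^*=\lambda e$. Then

$$V(Ce^*,e^*)=\lambda^2\langle e\otimes e|v|e\otimes e\rangle>0,$$

a contradiction. Thus $H$ is block diagonal and $m=0$.

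Put $\rho=f(1+f)^{-1}$, and write $(1+f)y_1=a$ and $(1+f^*)y_2=b^*$. Then $G^>y=(\rho a,b^*)$ and $G^<y=(a,(\rho b)^*)$. Equation (20) becomes the pair of detailed-balance conditions

$$[v_Q,\rho\otimes\rho]=0,\qquad(\rho\otimes\rho)B_\alpha=B_\alpha\rho . \tag{21}$$

Here $v_Q$ is the compression of $v$ by $Q\otimes Q$, and $B_\alpha a=(Q\otimes Q)v(\alpha\otimes a)$.

In scheme I, the two conditions combine to give $v\big((1-\rho)\alpha\otimes\rho a\big)=0$ for all $a$. Since $\rho<1$, repulsiveness implies $\alpha=0$ or $f=0$.

Suppose $f=0$ and $\alpha\ne0$. The collision term in $\dot G^>$ vanishes by Eq. (9), so $\dot m=-2iv(\alpha\otimes\alpha)\ne0$. This is impossible, because the limit set is invariant and $m=0$ throughout it. ∎

### C. Convergence to the Bose-Einstein distribution

We return to the system of Sec. III and assume

$$|\mathbf L|<E\le MN/2 . \tag{22}$$

The first inequality excludes only states in which all atoms occupy circular states about one axis. The second says that the mean excitation energy is at most half the cutoff.

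A Bose-Einstein distribution has the form

$$f=(e^A-1)^{-1},\qquad A=\nu+\beta h-\mathbf b\cdot\hat{\mathbf L}>0 \tag{23}$$

on the range of $Q$. Here $-\nu/\beta$ is the chemical potential relative to the ground level. Any two distinct distributions of this form satisfy

$$\mathrm{Tr}\big[(A-A')(f-f')\big]<0, \tag{24}$$

as one sees by expanding in both eigenbases and using that $(e^x-1)^{-1}$ decreases for $x>0$.

To define the critical number, maximize $S$ at $m=0$ over all $f\ge0$ on $\mathcal H'$ with the given $E$ and $\mathbf L$. This compact convex set contains a positive definite element, namely a circular state of shell 1 with occupation $|\mathbf L|$ plus a multiple of the identity. Since $S$ is strictly concave with infinite slope at zero occupation, the maximizer $f_c$ is unique and positive. By Lagrange's condition, it has the form (23) with $\nu=0$. We set

$$N_c(E,\mathbf L)=\mathrm{Tr}\,f_c<E .$$

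**Theorem 3.** *Let an admissible initial state satisfy Eq. (22).*

*(i) In scheme I, $\alpha\to0$, $m\to0$, and $f$ converges to the unique distribution (23) with the given $N,E,\mathbf L$. Its ground-state occupation exceeds $N-N_c$.*

*(ii) In scheme II with $N\le N_c$, $\alpha\to0$, $m\to0$, and $f$ converges to the unique distribution (23) on $\mathcal H'$ with the given $N,E,\mathbf L$.*

*(iii) In scheme II with $N>N_c$ and $\alpha(0)\neq0$,*

$$m\to0,\qquad f\to f_c,\qquad|\alpha|^2\to N-N_c .$$

*All these limits are approached exponentially, except in scheme II at $N=N_c$. There, $m$, $f-f_c$, and $|\alpha|^2$ are $O(1/t)$.*

The seed in (iii) is necessary, because $\alpha=0$ is preserved by Eq. (5).

*Proof of convergence.* Every limit point has $m=0$ and obeys Eq. (21). Let $\rho'$ be the restriction of $\rho$ to $\mathcal H'$. In scheme II, it satisfies the hypothesis of Proposition 1. In scheme I, the same is true by Proposition 2. Moreover,

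$$(\rho'\otimes\rho')B=\lambda B\rho' \tag{25}$$

holds in two situations. In scheme I, it follows by applying $[v,\rho\otimes\rho]=0$ to $e_0\otimes a$, with $\rho e_0=\lambda e_0$. In scheme II with $\alpha\neq0$, it holds with $\lambda=1$.

Suppose that $\rho'$ vanishes on all shells with $2k\le M+1$. Then $(\rho'\otimes\rho')B=0$, since $B$ produces pair energies at most $M$. If the ground state is occupied, Eq. (25) holds with $\lambda>0$, and Lemma 1 gives $\rho'=0$, so $E=0$. If it is empty, $E>MN/2$. Both contradict Eq. (22).

Hence $\rho'$ has the form (15). A matrix $\rho_1$ of rank one would give $|\mathbf L|=E$, so $\rho_1>0$. Whenever Eq. (25) applies, its restriction to $\mathcal H_2$ gives $\lambda\theta=1$.

In scheme I, this means that $f$ has the form (23). It is unique by Eq. (24), and $\alpha=0$ by Theorem 2. Since $\nu>0$, comparison with $f_c$ through Eq. (24) on $\mathcal H'$ shows that fewer than $N_c$ atoms are excited. This proves (i).

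In scheme II, three kinds of limit point remain:

1. $\alpha\ne0$. Then $\theta=1$, so $f=f_c$ and $|\alpha|^2=N-N_c>0$.
2. $\alpha=0$ and $\theta>0$. Then $f$ has the form (23). By Eq. (24), it is unique, and either $f=f_c$ or $\nu(N-N_c)<0$.
3. $\alpha=0$ and $\theta=0$. Then all atoms are in shell 1, so $N=E>N_c$.

For $N\le N_c$, only the second kind is possible, which proves (ii).

For $N>N_c$, connectedness implies that the limit set is either entirely of the first kind or lies entirely in $\alpha=0$. To exclude the latter, note that the equation for $\alpha$ is linear and homogeneous along a given solution. Hence $\alpha(t)\ne0$ for all $t$, and

$$\frac d{dt}\ln|\alpha|=\Lambda+O(\|m\|),$$

where $\Lambda$ is the $e_0$ element of the normal block of $R^>-R^<$. At $m=0$, with numerals labeling eigenstates of $f$ and summed over,

$$\Lambda=\frac8\eta\sum|v^{0234}|^2(1+f_2)(1+f_3)(1+f_4)\,(\rho_3\rho_4-\rho_2). \tag{26}$$

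At a point of the second kind, each contributing term has $\rho_3\rho_4=e^{-\nu}\rho_2$ with $\nu<0$. At a point of the third kind, the loss terms vanish while the gain terms from shell 1 do not. In both cases, $\Lambda>0$ by Lemma 1.

By compactness, $\ln|\alpha|$ would therefore increase at all late times. This contradicts $\alpha\to0$ and proves (iii). ∎

### D. Rate of convergence

We now prove the rates in Theorem 3. Stars denote limiting values, and $c,C$ denote positive constants. At late times $G^>>0$, so $K$ of Eq. (17) is defined. Put $\delta=\|K-K_*\|$.

Let $\lambda_a$ be the eigenvalues of $\sigma_3K_*$, and put $n(\lambda)=(e^\lambda-1)^{-1}$. In the corresponding eigenbasis, the linearization of $G^>=n(\sigma_3K)\sigma_3$ is

$$dG^>_{ab}=-\left|\frac{n(\lambda_a)-n(\lambda_b)}{\lambda_a-\lambda_b}\right|dK_{ab}, \tag{27}$$

with a derivative understood at coincident arguments. This map is negative definite. Hence $\delta$ is comparable to $\|G^>-G^>_*\|$. Taylor expansion of $S$, combined with the conservation laws and $A_*\alpha_*=0$, gives

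$$c\delta^2\le S_*-S-\alpha^\dagger A_*\alpha\le C\delta^2 . \tag{28}$$

Next consider the linear map $K\mapsto T_4\mathsf K^{(4)}Q^{\otimes4}$. Its kernel consists exactly of the $QK_AQ$ with $A$ in the span of $1,h,\hat{\mathbf L}$. Indeed, if $K$ is in the kernel, then $K_*+\epsilon K$ defines a positive state with $J_4=0$ for small $\epsilon$. The first part of the proof of Theorem 2 gives $m=0$, and Propositions 1 and 2 with Eq. (25) give the form (23).

Decompose $K=QK_AQ+K_\perp$ orthogonally with respect to this kernel. Since $(x-y)\ln(x/y)\ge\min(x,y)\ln^2(x/y)$, Eq. (18) implies

$$\dot S\ge c\sum_{d=3,4}\|T_d\mathsf K^{(d)}Q^{\otimes d}\|^2 .$$

The term $d=4$ controls $\|K_\perp\|^2$. In the term $d=3$, we use $T_3\mathsf K_A^{(3)}=-T_4(\mathsf K_A\chi\otimes\cdot\,)$. This tensor contains $B_{A\alpha}$ as a block. The map $\gamma\mapsto B_\gamma$ is injective on the range of $P$, by Eq. (3) in scheme I and by Lemma 1 in scheme II. Therefore

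$$\dot S\ge c\big(\|K_\perp\|^2+|A\alpha|^2\big). \tag{29}$$

On the other hand, Eqs. (27) and (10) give

$$\begin{aligned}c\delta^2&\le-\tfrac12\mathrm{Tr}\big[(K-K_*)(G^>-G^>_*)\big]\\&\le C\delta\|K_\perp\|+\alpha^\dagger(A-A_*)\alpha-\alpha_*^\dagger(A-A_*)\alpha_* .\end{aligned} \tag{30}$$

There are three cases.

*Scheme I, or $N<N_c$.* Here $\alpha_*=0$ and $A_*$ is positive on the range of $P$. So $|\alpha|\le C|A\alpha|$, and the last two terms of Eq. (30) are at most $C\delta|\alpha|^2$. We obtain $\delta^2+|\alpha|^2\le C\dot S$.

*Scheme II with $N>N_c$.* Here $A_*\alpha=0$ and $A\alpha=\nu\alpha$, with $|\alpha|$ bounded below. Number conservation gives $\big||\alpha|^2-|\alpha_*|^2\big|\le C\delta$. The last two terms are at most $C\delta|\nu|\le C\delta|A\alpha|$. We obtain $\delta^2\le C\dot S$.

*Scheme II with $N=N_c$.* Now $|\alpha|^2\le C\delta$, and the last two terms are at most $|A\alpha||\alpha|\le C\delta^{1/2}|A\alpha|$. We obtain $\delta^3\le C\dot S$.

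By Eq. (28), the deficit $y=S_*-S$ obeys $\dot y\le-cy$ in the first two cases. In the third, it obeys $\dot y\le-cy^{3/2}$, so $\delta=O(1/t)$. This completes the proof of Theorem 3. ∎

### E. Finite linewidth

The result carries over to the complete vertices $\phi$ and $\phi_\eta$ when the trap levels are well resolved.

**Corollary.** *Fix $\phi$, $\eta$, $M$, and an initial state covered by Theorem 3, with $N\ne N_c$ in scheme II. There are $c,C,\gamma>0$ with the following property. For all large $\omega$, the interaction-picture solution with the complete vertices lies within*

$$C\big[e^{-\gamma t}+(1+t)/\omega\big]$$

*of the equilibrium of Theorem 3 for $0\le t\le c\,\omega$, up to the phase of $\alpha$.*

*Proof.* Since $\Delta\in\omega\mathbb Z$, we have $\phi_\eta=v/\eta+O(1/\omega)$. Up to $O(1/\omega)$, the vector field is polynomial in the variables and periodic in $\omega t$, and its average is Eq. (5). By the periodic averaging theorem [16], the two flows differ by $O(1/\omega)$ on fixed time intervals, uniformly for initial data in a compact set. Thus the solution comes close to equilibrium after a fixed time.

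There, the equilibrium depends smoothly on $N,E,\mathbf L$ by Eq. (27), and the constants of Sec. V D are locally uniform. Let $d$ be the distance from the equilibrium with the current values of these invariants. For some fixed $t_0$, the flow (5) over a time $t_0$ at least halves $d$.

At successive steps of length $t_0$, the complete flow therefore satisfies $d_{j+1}\le d_j/2+C/\omega$. The invariants change by at most $C/\omega$ per step. The solution stays in the neighborhood for a number of steps proportional to $\omega$, and summation gives the bound. ∎

## VI. CONCLUSIONS AND OUTLOOK

Ergodicity and vanishing anomalous fluctuations were assumptions in Ref. [4]. For the resonant equations, both emerge from the dynamics, the former up to a rigid rotation when $\mathbf L\neq0$. With fluctuations orthogonal to the condensate, a Bose-Einstein distribution coexisting with a coherent mean field attracts every seeded state in the range (22) with $N>N_c$. Without that constraint, the mean field decays and the condensate persists as an incoherent ground-state occupation, as one expects from phase diffusion [17].

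The results have three limitations.

- Theorem 3 uses the bare trap energies in the resonance condition, as is appropriate for weak coupling. It does not cover the Thomas-Fermi regime of the numerical examples in Ref. [4]. For self-consistent energies, only the entropy law (18) is established.
- The constants depend on the cutoff $M$. The cutoff, like the projection in scheme II, also breaks the separation of the center-of-mass motion. The damping of that particular mode is a feature of the truncated equations, and it is not excited by inversion-symmetric initial states.
- The theorems concern the kinetic equations and do not derive them from the many-body dynamics.

Removing the cutoff and admitting self-consistent spectra in Theorem 3 remain open.

## APPENDIX: THE COLLISION OPERATORS

Let $F=\sigma_1\nabla V$, whose upper components are $F_1=2v^{1234}w_2u_3u_4$. By Eq. (7), $\eta R^>_{ab}$ is the sum over the six ways of joining the three legs of $F_a$ to those of $F_b^*$ by lines $G^>$. Each pairing carries the factor $4vv$. The elementary processes $\Gamma$ of Ref. [4] carry the factor $8\phi\phi_\eta$, which here is $8vv/\eta$.

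In the normal block, two pairings have lines $f,f,1+f$, and four have lines $f,m,m^*$. Their sum is

$$\Gamma_{ff(1+f)}+2\Gamma_{fmm^*}=\Upsilon^<_N .$$

In the anomalous block, two pairings have lines $m,m,m^*$, and four have lines $f,m,1+f$. Their sum is

$$\Gamma_{mmm^*}+2\Gamma_{fm(1+f)}=\Upsilon^<_A .$$

Replacing $G^>$ by $G^<$ exchanges $f$ and $1+f$. Thus $\Upsilon^<=\sigma_3R^>$ and $\Upsilon^>=\sigma_3R^<$.

The difference $Z^\gtrless-R^\gtrless$ results from replacing each of the three lines in turn by $\chi\chi^\dagger$. This generates exactly the terms with one condensate density in Ref. [4], so $\Gamma^<=\sigma_3Z^>$ and $\Gamma^>=\sigma_3Z^<$. In scheme II, $1+f$ is replaced by $Q+f$.
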